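# Green matrices for elliptic systems with critical lower-order terms, without coercivity, sign or smallness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and estimate the Green matrix of a second-order elliptic system with large, scaling-critical lower-order terms in an arbitrary open set. Coercivity is replaced by invertibility on the energy space. Local boundedness is assumed only for a reference operator, such as the principal part. For real equations with a positive inverse, we determine the Green function in the interior up to constant factors, for all form-bounded coefficients. This gives necessary and sufficient conditions for the bound $G(x,y)\le C|x-y|^{2-n}$ in $\mathbb R^n$.

## 1. Introduction

### 1.1. Previous results

Let $n\ge3$, let $\Omega\subset\mathbb R^n$ be open, and let
$$Lu=-\operatorname{div}(A\nabla u+bu)+d\cdot\nabla u+Vu$$
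act on $\mathbb R^N$-valued functions, with $A$ bounded, measurable and uniformly elliptic. We ask when the Dirichlet Green matrix exists and satisfies
$$|G(x,y)|\le C|x-y|^{2-n}.\tag{1}$$
Without lower-order terms, (1) holds for real equations [GW]. For systems it holds under local regularity hypotheses, which cannot be dropped altogether [HK, KK].

Davey, Hill and Mayboroda [DHM] treated lower-order terms. They assume coercivity, a Caccioppoli inequality and a scale-invariant Moser bound, all for the full operator $L$. They verify the Moser bound only for real equations with locally subcritical coefficients satisfying $V\ge\operatorname{div}b$ and $V\ge\operatorname{div}d$. The strongest other results I know are the following.

* **Systems.** Zhuge and Zhang [ZZ] assume smallness and coercivity. Barton and Duffy [BD] construct fundamental solutions with integral rather than pointwise estimates.
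* **Real equations with a sign condition.** Suppose $V\ge\operatorname{div}b$ or $V\ge\operatorname{div}d$. Following [KS], Sakellaris [S1] proved (1) for $b-d\in L^{n,1}$, the optimal Lorentz space. Mourgoglou [Mo] proved it for $|b-d|^2$ in a Dini–Kato class. These two classes are not comparable. Without sign or smallness conditions, Moser constants cannot depend only on the norms of the coefficients [S2].
* **Form-bounded drifts** ($N=1$, $b=V=0$). Mayboroda and Pacati [MP] prove (1) in one-sided chord-arc domains when $\operatorname{div}d\le0$, and a local lower bound when $\operatorname{div}d=0$; see also [Ha]. Two-sided bounds also hold when $\operatorname{div}d$ is small in a Kato class [KiS].
* **Form-bounded potentials.** For coercive $-\Delta+V$ with $V\le0$, Frazier, Nazarov and Verbitsky [FNV] prove upper and lower exponential bounds, with different constants in the two exponents. For signed $V$, positive solutions were constructed in [JMV].

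### 1.2. Setting

Fix $K\ge1$ and $\kappa\ge0$, with the convention $1/0=\infty$. To include large nonnegative potentials, we add a term $Wu\,d\nu$ to the operator. Here $\nu$ is a Radon measure on $\Omega$ vanishing on sets of zero capacity, and $W\in L^1_{\rm loc}(\Omega,\nu;\mathbb R^{N\times N})$ satisfies
$$W\xi\cdot\xi\ge0,\qquad |W\xi\cdot\xi'|^2\le K^2(W\xi\cdot\xi)(W\xi'\cdot\xi').$$
The main case is $\kappa=0$, $W=0$.

Let $H$ be the completion of $C_c^\infty(\Omega)^N$ in the norm
$$\|u\|^2=\int(|\nabla u|^2+\kappa^2|u|^2)+\int Wu\cdot u\,d\nu .$$
Its elements are quasi-continuous Sobolev functions in $L^{2^*}$, where $2^*=\frac{2n}{n-2}$. We extend them, and $b,d,V$, by zero outside $\Omega$. Define $L$ and its transpose $L^*$ through
$$\mathcal B[u,\varphi]=\int(A\nabla u+bu)\cdot\nabla\varphi+(d\cdot\nabla u+Vu)\cdot\varphi+\int Wu\cdot\varphi\,d\nu.$$
The statement "$Lu=0$ in $O$" means that $\mathcal B[u,\varphi]=0$ for all $\varphi\in C_c^\infty(O\cap\Omega)^N$.

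Put $q=|b|^2+|d|^2+|V|$. We call $L$ **admissible** if:

* **(E)** $A\xi\cdot\xi\ge K^{-1}|\xi|^2$ and $|A|\le K$;
* **(F)** $\int q\zeta^2\le K\int(|\nabla\zeta|^2+\kappa^2\zeta^2)$ for all $\zeta\in C_c^\infty(\mathbb R^n)$;
* **(I)** $L:H\to H^*$ is invertible and $\|L^{-1}\|\le K$.

Condition (F) is form-boundedness. For suitable $K$, it holds for any $b,d\in L^{n,\infty}$ and $V\in L^{n/2,\infty}$. Coercivity implies (I).

We write $\langle f\rangle_E$ for the mean of $f$ over $E$, and $tB$ for a concentric dilate of a ball $B$. Constants in $\lesssim$ and $\approx$ depend only on $n,N,K$.

### 1.3. Results for systems

Let $L_0$ be a second admissible operator with the same $A$ and $W$, and with coefficients $b_0,d_0,V_0$. Define $q_0$ accordingly. Let $\rho:\Omega\to(0,1/\kappa]$ be $1$-Lipschitz or identically $\infty$. Our only regularity hypothesis concerns $L_0$:

* **(LB)** If $x\in\Omega$, $r\le\rho(x)$, and $u\in H$ solves $L_0u=0$ or $L_0^*u=0$ in $B=B(x,r)$, then $\|u\|_{L^\infty(B/2)}\le K\langle|u|\rangle_B$.

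For $N=1$ and $L_0=-\operatorname{div}A\nabla+\kappa^2+W$, De Giorgi's estimate gives (LB) in every $\Omega$ with $\rho=1/\kappa$, after enlarging $K$. For examples of systems, see [HK, KK].

Set
$$\omega(x,t)=\Big(t^{2-n}\!\int_{B(x,t)}\!|b-b_0|^2+|d-d_0|^2\Big)^{1/2}+t^{2-n}\!\int_{B(x,t)}\!|V-V_0|.$$
Call $y\in\Omega$ **regular** if the measure $d\mu=(q+q_0)\,dx+|W|\,d\nu$ satisfies $\mu(B(y,t))=O(t^{n-2+\delta})$ as $t\to0$, for some $\delta>0$. Almost every point is regular. For the coefficients in [DHM], every point is regular.

**Theorem A.** *Let $L,L_0$ be admissible and assume (LB). There are $C_0,c>0$, depending only on $n,N,K$, such that the following holds with*
$$M(x,R)=\exp\Big(C_0\int_0^R\omega(x,t)\frac{dt}t\Big).$$
*There is a measurable matrix $G$, unique up to null sets, such that for every bounded $f$ with compact support in $\Omega$,*
$$(L^*)^{-1}f(y)=\int G(x,y)^Tf(x)\,dx\quad\text{for a.e. }y.\tag{2}$$
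*The corresponding matrix for $L^*$ satisfies $G^*(y,x)=G(x,y)^T$ a.e. For every regular $y$:*

(a) *$\mathcal B[G(\cdot,y)e,\varphi]=e\cdot\varphi(y)$ for $e\in\mathbb R^N$ and $\varphi\in C_c^\infty(\Omega)^N$. The columns of $(1-\eta)G(\cdot,y)$ belong to $H$ whenever $\eta\in C_c^\infty(\mathbb R^n)$ equals $1$ near $y$.*

(b) *For $0<R\le\min(r,\rho(y))$,*
$$\|G(\cdot,y)\|_{L^{2^*}(\Omega\setminus B(y,r))}+\|\nabla G(\cdot,y)\|_{L^2(\Omega\setminus B(y,r))}\lesssim M(y,R)R^{1-n/2}e^{-c\kappa r},$$
$$\|G(\cdot,y)\|_{L^{\frac n{n-2},\infty}(B(y,R))}+\|\nabla G(\cdot,y)\|_{L^{\frac n{n-1},\infty}(B(y,R))}\lesssim M(y,R).$$

(c) *For a.e. $x\in\Omega$, with $R=\min(|x-y|,\rho(x),\rho(y))$,*
$$|G(x,y)|\lesssim R^{2-n}e^{-c\kappa|x-y|}M(x,R)M(y,R).$$

The space $H$ covers all three settings of [DHM]. Their interior and boundary Moser hypotheses give (LB) for $L_0=L$, with $\rho=\min(\frac12\operatorname{dist}(\cdot,\partial\Omega),1/\kappa)$ and $\rho=1/\kappa$ respectively. Then $M=1$, and we recover their existence and size estimates without assuming coercivity or a Caccioppoli inequality. Taking $L_0\ne L$ also removes the Moser hypothesis on $L$.

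**Corollary 1.** *Let $\kappa=0$, and let $L_0=-\operatorname{div}A\nabla+W$ satisfy (E) and (LB). Let $b,d\in L^{n,1}$ and $V\in L^{n/2,1}$ be arbitrary. Then $L$ has a Green matrix if and only if $Lu=0$ has no nonzero solution in $H$. In that case*
$$|G(x,y)|\le C\min(|x-y|,\rho(x),\rho(y))^{2-n},$$
*where $C$ depends only on $n,N,K$, the three Lorentz norms and $\|L^{-1}\|$.*

For real equations, Corollary 1 gives (1) in every open set, with no sign condition. The next corollary combines the two known sign-condition regimes. An equation with $V\ge\operatorname{div}b$ can be rewritten with drift $d-b$ and potential $\nu=V-\operatorname{div}b$. The other sign condition is the transposed case.

**Corollary 2.** *Let $N=1$, $\kappa=0$ and $L=-\operatorname{div}A\nabla+d\cdot\nabla+\nu$, with (E). Suppose that $d=d_1+d_2$, where $d_1\in L^n$ and $\|d_2\zeta\|_2\le(4K)^{-1}\|\nabla\zeta\|_2$ for all $\zeta\in C_c^\infty(\mathbb R^n)$, and that*
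$$\sup_x\int_0^\infty\Big(t^{2-n}\int_{B(x,t)}|d|^2\Big)^{1/2}\frac{dt}t<\infty.$$
*Then (1) holds, with $C$ depending only on $n,K,\|d_1\|_n$ and this supremum.*

This includes $d\in L^{n,1}$, as in [S1]. It also includes Dini–Kato drifts of the kind used in [Mo]: $d\in L^2$ with $\int_0^1\vartheta(t)^{1/2}dt/t<\infty$, where $\vartheta(t)=\sup_x\int_{B(x,t)}|d(z)|^2|x-z|^{2-n}dz$. In that case take $d_2=d\mathbf 1_{\{|d|>k\}}$ with $k$ large, so that $|d_2|^2$ has uniformly small Newtonian potential.

### 1.4. The exact size of $G$ for real equations

Call an admissible $L$ **positive** if $N=1$, $\kappa=0$, $W=0$, and $L^{-1}f\ge0$ whenever $0\le f\in C_c^\infty(\Omega)$. The last condition follows from coercivity, by testing with the negative part. By duality, $L^*$ is then positive too, and $L^{-1}\Phi\ge0$ for every nonnegative $\Phi\in H^*$. Theorem A with $L_0=-\operatorname{div}A\nabla$ provides $G$.

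**Theorem B.** *Let $L$ be positive and $\Omega$ connected. There exist a.e. positive $h,h^*\in W^{1,2}_{\rm loc}(\Omega)$ with $Lh=0$ and $L^*h^*=0$. For any such pair, and a.e. $(x,y)$ with $r:=|x-y|\le\frac1{20}\operatorname{dist}(y,\partial\Omega)$,*
$$G(x,y)\approx|x-y|^{2-n}\,\frac{h(x)}{\langle h\rangle_{B(x,r)}}\,\frac{h^*(y)}{\langle h^*\rangle_{B(y,r)}}.\tag{3}$$
*If $\Omega=\mathbb R^n$, there is no restriction on $r$, and $h,h^*$ are unique up to scalar multiples. In that case:*

(i) *(1) holds if and only if $\operatorname{ess\,sup}_Bh\le C\langle h\rangle_B$ and $\operatorname{ess\,sup}_Bh^*\le C\langle h^*\rangle_B$ for some $C$ and all balls $B$.*

(ii) *$G$ is comparable to $|x-y|^{2-n}$ if and only if $\log h$ and $\log h^*$ are bounded.*

Solutions can be unbounded here, so the usual Harnack inequality fails. The theorem covers coercive operators $-\operatorname{div}A\nabla+V$ on $\mathbb R^n$ with any real form-bounded *distribution* $V$. Indeed, $V=\operatorname{div}F$ with $|F|^2$ form-bounded [MV], so the potential can be replaced by $b=d=-F$.

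The last theorem makes (3) explicit. Put $U(x,r)=\int_{B(x,r)}q(z)|x-z|^{2-n}dz$.

**Theorem C.** *Let $L$ be positive and $\Omega=\mathbb R^n$. The equations*
$$\operatorname{div}(A\nabla p+b)=0,\qquad\operatorname{div}(A^T\nabla p^*+d)=0$$
*have solutions, unique up to constants, with $\sup_{x,r}r^{2-n}\int_{B(x,r)}(|\nabla p|^2+|\nabla p^*|^2)<\infty$. For a.e. $(x,y)$, with $r=|x-y|$,*
$$G(x,y)=r^{2-n}\exp\big(p(x)-\langle p\rangle_{B(x,r)}+p^*(y)-\langle p^*\rangle_{B(y,r)}+\mathcal E\big),$$
*where $|\mathcal E|\lesssim1+U(x,r)+U(y,r)$.*

*Suppose that $U$ is bounded, as happens when $b,d\in L^{n,2}$ and $V\in L^{n/2,1}$. Then (1) holds if and only if $p-\langle p\rangle_B$ and $p^*-\langle p^*\rangle_B$ are bounded above on $B$, uniformly over all balls. The two-sided bound holds if and only if $p,p^*\in L^\infty$.*

For $A=I$, we have $p=(-\Delta)^{-1}\operatorname{div}b$ and $p^*=(-\Delta)^{-1}\operatorname{div}d$.

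**Sharpness and scope.** Take $A=I$, $d=V=0$ and $b=\epsilon x/|x|^2$, with $\epsilon>0$ small. Then $h=|x|^{-\epsilon}$ and $h^*=1$, so (3) gives $G\approx r^{2-n}(1+r/|x|)^\epsilon$. With $L_0=-\Delta$, we also have $\int_0^r\omega(x,t)\,dt/t\approx\epsilon\log(1+r/|x|)$. Thus the factor $M$ is sharp apart from the value of $C_0$, and $G$ need not be continuous off the diagonal. Since (F) is imposed on all of $\mathbb R^n$, drifts of size $1/\operatorname{dist}(x,\partial\Omega)$, which [MP] allows, are not covered.

## 2. Invertibility implies a Caccioppoli inequality

We use the following standard facts, which follow by approximation with test functions.

* If $\eta$ is Lipschitz with compactly supported gradient, then $\eta H\subset H$ and $\|\eta u\|\lesssim(\|\eta\|_\infty+\|\nabla\eta\|_n)\|u\|$.
* $H$ is stable under composition with Lipschitz maps $\xi\mapsto\theta(\xi)\xi$, where $\theta$ is bounded and scalar.
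* (F) extends to $\zeta=|u|$ for $u\in H$, and to compactly supported Sobolev functions. It gives $\int_{B(x,r)}q\lesssim r^{n-2}$ when $\kappa r\le1$.

All hypotheses are invariant under transposition, and under dilation with $\kappa,\rho$ rescaled. The product rule gives
$$|\mathcal B[\eta u,\varphi]-\mathcal B[u,\eta\varphi]|\lesssim\int|\nabla\eta|\big(|u||\nabla\varphi|+|\nabla u||\varphi|+q^{1/2}|u||\varphi|\big).\tag{4}$$
For a ball $B$ of radius $r$, put $[u]_B=\langle|u|^2+r^2|\nabla u|^2\rangle_B^{1/2}$ and
$$\|\Phi\|_B=r^{1-n/2}\sup\{\Phi(\varphi):\varphi\in C_c^\infty(B\cap\Omega)^N,\ \|\varphi\|\le1\}.$$

**Lemma 1.** *Let $L$ be admissible, $w\in H$, and let $B\subset\mathbb R^n$ be any ball of radius at most $1/\kappa$. Then*
$$[w]_{B/2}\lesssim\langle|w|\rangle_B+\|Lw\|_B.$$
*If $L$ is positive, $w\ge0$ and $Lw\le0$ in $B$, then $[w]_{B/2}\lesssim\langle w\rangle_B$.*

The proof uses truncation in the spirit of Boccardo and Murat [BMu], and Simon's absorption argument [Si].

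*Proof.* Let $D(B)$ denote the right-hand side in either case. We first show that for every $\epsilon>0$,
$$[w]_{B/4}\le\epsilon[w]_B+C_\epsilon D(B).\tag{5}$$
Rescale so that $B$ has radius $1$ and $\kappa\le1$. By homogeneity, it suffices to assume $[w]_B\le1$ and $D(B)\le\sigma\le1$, and to show that $[w]_{B/4}\to0$ uniformly as $\sigma\to0$. Put $2_*=\frac{2n}{n+2}$ and
$$Z=\|w\|_{L^2(B/2)}+\|\nabla w\|_{L^{2_*}(B/2)}.$$

*Step 1: $[w]_{B/4}\lesssim\sigma+Z$.* Take $0\le\eta\in C_c^\infty(B/2)$ equal to $1$ on $B/4$. By (4), (F) and Sobolev's inequality, the functional $\Psi(\varphi)=\mathcal B[\eta w,\varphi]-\mathcal B[w,\eta\varphi]$ has norm $\lesssim Z$. In the first case, (I) gives $\|\eta w\|\lesssim\sigma+Z$.

In the second case, $L(\eta w)\le\Psi$. Hence $0\le\eta w\le L^{-1}\Psi$, and so $\int q\eta^2w^2\lesssim Z^2$. Now (E) and $\mathcal B[\eta w,\eta w]\le\Psi(\eta w)$ give $\|\eta w\|\lesssim Z$.

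*Step 2: $Z\to0$.* Interpolation between $L^1$ and $L^{2^*}$ gives $\|w\|_{L^2(B)}\to0$. Take a new cutoff $\eta\in C_c^\infty(B)$, with $0\le\eta\le1$ and $\eta=1$ on $B/2$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\delta\le1$, test with
$$\varphi=\eta\,\chi(|w|/\delta)\,w.$$
We have $|\varphi|\le2\delta$ and $|\nabla\varphi|\lesssim|\nabla w|+\delta$, and both vanish where $|w|\ge2\delta$. Since $\int_Bq\lesssim1$, the terms containing $b,d,V$ are $O(\delta)$. Moreover, $X=\int Ww\cdot\varphi\,d\nu$ is nonnegative and $\|\varphi\|^2\le C+X$. In both cases, therefore, $\mathcal B[w,\varphi]\le\sigma\|\varphi\|\le C\sigma+X$. Cancelling $X$ and using (E), we get
$$\int_{B/2\cap\{|w|\le\delta\}}|\nabla w|^2\lesssim\int_{B\cap\{\delta<|w|<2\delta\}}|\nabla w|^2+\delta+\sigma.$$
Given an integer $m\ge1$, choose $\delta=2^{-j}$ with $m<j\le2m$ so that the integral on the right is $\lesssim1/m$. This is possible because the $m$ sets are disjoint. Since $|B\cap\{|w|>\delta\}|\lesssim4^m\sigma$, Hölder's inequality gives
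$$\|\nabla w\|_{L^{2_*}(B/2)}\lesssim(m^{-1}+\sigma)^{1/2}+(4^m\sigma)^{1/n}.$$
Taking $m$ large and then $\sigma$ small proves (5).

*Step 3: absorption.* With $B$ still of radius $1$, let
$$S=\sup\{s^n[w]_{B(z,s/2)}:B(z,s)\subset B\}<\infty.$$
Cover $B(z,s/2)$ by boundedly many balls $B(z_i,s/16)$ with $z_i\in B(z,s/2)$, and apply (5) to each $B(z_i,s/4)$. We have $B(z_i,s/2)\subset B$ and $s^nD(B(z_i,s/4))\lesssim D(B)$. Thus $S\le C\epsilon S+CC_\epsilon D(B)$. Choose $C\epsilon\le\frac12$. ∎

## 3. A potential estimate for solutions

In this section we assume the hypotheses of Theorem A. All statements also hold for the transposed operators.

**Lemma 2.** *Let $B=B(x,r)$ with $r\le\rho(x)/2$, and let $|f|\le r^{-2}\mathbf 1_B$.*

(i) *$|L_0^{-1}f|\lesssim1$ a.e. in $B$.*

(ii) *If $g\in H$ satisfies $|g|\lesssim1$ and $L_0g=f$ in $B$, then $\int|\nabla g|^2\zeta^2\lesssim\int|\nabla\zeta|^2$ for all $\zeta\in W_0^{1,2}(B)$.*

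*Proof.* Take $r=1$.

(i) Fix $z\in B\cap\Omega$, so that $\rho(z)\ge1$, and let $B^j=B(z,2^{-j})$. Write $f=\sum_{j=0}^kf_j+f\mathbf 1_{B^k}$, where $f_j=f\mathbf 1_{B^{j-1}\setminus B^j}$. By (I) and Sobolev's inequality,
$$\langle|L_0^{-1}f_j|\rangle_{B^j}\lesssim4^{-j},\qquad\langle|L_0^{-1}(f\mathbf 1_{B^k})|\rangle_{B^k}\lesssim4^{-k}.$$
By (LB), $|L_0^{-1}f_j|\lesssim4^{-j}$ on $B^{j+1}$. Hence $\langle|L_0^{-1}f|\rangle_{B^{k+1}}\lesssim1$ for every $k$. Apply Lebesgue's differentiation theorem.

(ii) For $\zeta\in C_c^\infty(B)$, test with $g\zeta^2$ and discard the nonnegative $W$ term. Young's inequality gives
$$\int|\nabla g|^2\zeta^2\lesssim\int|\nabla\zeta|^2+(1+q_0)\zeta^2.$$
Conclude by (F), Poincaré's inequality and density. ∎

The next lemma is the main step. Its error is linear in $\omega$, even though $u$ may be unbounded.

**Lemma 3.** *Let $B=B(x,r)$ with $r\le\rho(x)/2$, and let $u\in H$ solve $Lu=0$ in $B$. There is $v\in H$ with $L_0v=0$ in $B/32$ and*
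$$\langle|u-v|\rangle_{B/32}\lesssim\omega(x,r)\langle|u|\rangle_B.$$

*Proof.* Normalize $r=1$ and $\langle|u|\rangle_B=1$. By Lemma 1, $[u]_{B/2}\lesssim1$. Let $\tilde b,\tilde d,\tilde V$ be the coefficients of $P=L-L_0$. Write $\omega(x,1)=\alpha+\beta$, where $\beta=\int_B|\tilde V|$. By (F), $\alpha,\beta\lesssim1$.

For $t\le\frac14$, let $P_t$ be $P$ with its coefficients multiplied by $\mathbf 1_{tB}$. Put
$$w_t=-L_0^{-1}P_tu,\qquad v_t=u-w_t.$$
Then $L_0v_t=0$ in $tB$. For $|f|\le\mathbf 1_B$ and $g=(L_0^*)^{-1}f$,
$$-\int w_t\cdot f=\int_{tB}\tilde bu\cdot\nabla g+(\tilde d\cdot\nabla u+\tilde Vu)\cdot g.$$
Lemma 2(i) gives $|g|\lesssim1$ on $B$. Let $\eta\in C_c^\infty(B/2)$ equal $1$ on $B/4$. Lemma 2(ii), with $\zeta=\eta|u|$, gives $\int_{B/4}|u|^2|\nabla g|^2\lesssim1$. By Cauchy–Schwarz and duality,
$$\|w_t\|_{L^1(B)}\lesssim\alpha+\int_{tB}|\tilde V||u|.\tag{6}$$

We use (6) twice. First take $t=\frac14$ and write $w=w_{1/4}$, $v=v_{1/4}$. By Cauchy–Schwarz and (F), $\int_{B/4}|\tilde V||u|\lesssim\beta^{1/2}$. So $\|w\|_{L^1(B)}\lesssim\alpha+\beta^{1/2}\lesssim1$, and (LB) gives $|v|\lesssim1$ on $B/8$.

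In $B/8$ we have $Lw=-Pv$. For $\varphi\in C_c^\infty(B/8\cap\Omega)^N$, Lemma 2(ii) applied to $v$, together with (F), gives
$$|(Pv)(\varphi)|\lesssim\alpha\|\nabla\varphi\|_2+\alpha\big\||\nabla v||\varphi|\big\|_2+\beta^{1/2}\big\||\tilde V|^{1/2}\varphi\big\|_2\lesssim(\alpha+\beta^{1/2})\|\varphi\|.$$
Lemma 1 now yields $[w]_{B/16}\lesssim\alpha+\beta^{1/2}$. Writing $u=v+w$ and using (F) once more,
$$\int_{B/32}|\tilde V||u|\lesssim\beta+\beta^{1/2}[w]_{B/16}\lesssim\alpha+\beta.$$
By (6) with $t=\frac1{32}$, the function $v_{1/32}$ has the required properties. ∎

We now sum over scales, as is customary for potential estimates; compare [DM].

**Proposition 4.** *If $R\le\rho(x)$ and $u\in H$ solves $Lu=0$ in $B(x,R)$, then, for a suitable $C_0$,*
$$\sup_{0<s\le R}\langle|u|\rangle_{B(x,s)}\lesssim M(x,R)\langle|u|\rangle_{B(x,R)}.$$

*Proof.* Put $r_j=64^{-j}R/2$, $B_j=B(x,r_j)$, $a_j=\langle|u|\rangle_{B_j}$ and $\omega_j=\omega(x,r_j)$. Lemma 3 provides $v_j\in H$ with $L_0v_j=0$ in $2B_{j+1}$ and $\langle|u-v_j|\rangle_{2B_{j+1}}\lesssim\omega_ja_j$. By (LB),
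$$\|v_0\|_{L^\infty(B_1)}\lesssim a_0,\qquad\|v_j-v_{j-1}\|_{L^\infty(B_{j+1})}\lesssim\omega_ja_j+\omega_{j-1}a_{j-1}.$$
Writing $u=(u-v_k)+v_0+\sum_{j=1}^k(v_j-v_{j-1})$, we obtain
$$a_{k+1}\le Ca_0+C\sum_{j=0}^k\omega_ja_j.$$
The discrete Gronwall inequality gives $a_{k+1}\le Ca_0\exp(C\sum_j\omega_j)$. Since $\omega_j\lesssim\omega(x,t)$ for $r_j\le t\le2r_j$, we have $\sum_j\omega_j\lesssim\int_0^R\omega(x,t)\,dt/t$. Intermediate radii cost only a constant factor. ∎

## 4. Proof of Theorem A and its corollaries

Following [GW, HK], define averaged Green matrices by
$$G^s(\cdot,y)e=L^{-1}\big(e\mathbf 1_{B(y,s)}/|B(y,s)|\big).$$
Then $\|G^s(\cdot,y)\|\lesssim s^{1-n/2}$, and for $\Phi\in H^*$,
$$\Phi(G^s(\cdot,y)e)=e\cdot\langle(L^*)^{-1}\Phi\rangle_{B(y,s)}.\tag{7}$$

**Uniform estimates.** Let $\eta_r\in C_c^\infty(B(y,r))$ be a standard cutoff equal to $1$ on $B(y,r/2)$. We claim that, for $R\le\min(r,\rho(y))$ and $s\le R/2$,
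$$\|(1-\eta_r)G^s(\cdot,y)\|\lesssim M(y,R)R^{1-n/2}e^{-c\kappa r}.\tag{8}$$
Let $\Psi\in H^*$ have norm $1$. Put $\Phi(\varphi)=\Psi((1-\eta_r)\varphi)$ and $v=(L^*)^{-1}\Phi$. Then $\|\Phi\|_{H^*}\lesssim1$ and $L^*v=0$ in $B(y,r/2)$.

We use the Combes–Thomas weight $\theta=\exp(\epsilon\kappa(r/4-|\cdot-y|)_+)$. It satisfies $\Phi(\theta\varphi)=\Phi(\varphi)$ and $|\nabla\theta|\le\epsilon\kappa\theta$. Thus (I), (4) and (F) give $\|\theta v\|\lesssim1+\epsilon\|\theta v\|$, and so $\|\theta v\|\lesssim1$ for a fixed small $\epsilon$. Since $\kappa R\le1$, we have $\theta\gtrsim e^{\epsilon\kappa r/4}$ on $B(y,R/2)$. Hence
$$\langle|v|\rangle_{B(y,R/2)}\lesssim R^{1-n/2}e^{-\epsilon\kappa r/4}.$$
Proposition 4 for $L^*$ and (7) now give (8).

When $r=R$, (8) also holds for $s>R/2$, by the bound on $\|G^s\|$. Fix $R\le\rho(y)$ and write $M=M(y,R)$. By Chebyshev's inequality, for all $s,t,\lambda>0$,
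$$|B(y,R)\cap\{|G^s|>\lambda\}|\lesssim t^n+(Mt^{1-n/2}/\lambda)^{2^*},$$
$$|B(y,R)\cap\{|\nabla G^s|>\lambda\}|\lesssim t^n+(Mt^{1-n/2}/\lambda)^2.$$
(These are trivial for $t>R$.) Choose $t$ so that $\lambda=Mt^{2-n}$ in the first and $\lambda=Mt^{1-n}$ in the second. This proves the weak-type bounds in (b) for $G^s$.

**Passage to the limit.** Let $y$ be regular, so that $M(y,R)<\infty$, and fix $1<\gamma<\frac n{n-1}$. Then $G^s(\cdot,y)$ is bounded in $W^{1,\gamma}_{\rm loc}(\mathbb R^n)$. Define $G(\cdot,y)$ as a weak limit along a sequence $s\to0$. By (8), $(1-\eta_r)G^s(\cdot,y)$ converges weakly in $H$ along this sequence, for every $r$. This proves (b) and the second assertion in (a).

For the first assertion, start from $\mathcal B[G^s(\cdot,y)e,\varphi]=e\cdot\langle\varphi\rangle_{B(y,s)}$. The part of this integral outside any ball about $y$ converges, by weak convergence in $H$. For small $t$, Cauchy–Schwarz, (F) and (8) bound the integral of the absolute value of the integrand over $B(y,2t)\setminus B(y,t)$ by
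$$C_{y,\varphi,e}\,t^{1-n/2}\big(t^n+\mu(B(y,2t))\big)^{1/2}.$$
This bound is uniform in $s$ and also holds for $G$. Since $y$ is regular, it is summable over small dyadic $t$. This proves (a).

For (c), let $x\ne y$ be a Lebesgue point of $G(\cdot,y)$, and put $r=|x-y|/2$. The columns of $(1-\eta_r)G(\cdot,y)$ lie in $H$ and solve $Lu=0$ in $B(x,R/2)$. Apply Proposition 4 on that ball, and then (b) with $R/2$ in place of $R$. This gives (c) after halving $c$.

**Representation, uniqueness and transposition.** Choose a countable family $f_i\in C_c^\infty(\mathbb R^n)$ that separates distributions. Almost every $y$ is regular and is a Lebesgue point of every $(L^*)^{-1}f_i$. For such $y$, (7) shows that $G^s(\cdot,y)$ converges weakly without passing to a subsequence. Then (7) gives (2). The same family shows that (2) determines $G$ a.e.

The functions $(x,y)\mapsto\langle G^s(\cdot,y)\rangle_{B(x,t)}$ are continuous. Taking $s\to0$ and then $t\to0$ along sequences gives a jointly measurable version of $G$.

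Finally, fix a compact $D\subset\Omega$. Let $D_m$ be the set of $y\in D$ where the $L^1(D)$ norms of $G(\cdot,y)$ and $G^*(\cdot,y)$ are at most $m$. For bounded $f,g$ vanishing outside $D_m$, apply (2) and Fubini's theorem to both sides of $\int g\cdot(L^*)^{-1}f=\int f\cdot L^{-1}g$. This gives $G^*(y,x)=G(x,y)^T$ a.e. on $D_m\times D_m$. These sets cover $\Omega\times\Omega$ up to a null set as $D$ and $m$ increase. ∎

**Proof of Corollary 1.** The operator $L_0$ is invertible by Lax–Milgram. The difference $L-L_0:H\to H^*$ is compact: approximate $b,d$ in $L^n$ and $V$ in $L^{n/2}$ by bounded compactly supported functions, and use Rellich's theorem. So $L$ is invertible if it is injective. Condition (F) follows from Sobolev's inequality.

For every $m>0$,
$$\int_0^\infty\big(t^{2-n}\min(t^n,m)\big)^{1/2}\frac{dt}t\approx m^{1/n},\qquad\int_0^\infty t^{2-n}\min(t^n,m)\frac{dt}t\approx m^{2/n}.$$
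The layer-cake formula and Minkowski's inequality therefore give
$$\int_0^\infty\omega(x,t)\frac{dt}t\lesssim\|b\|_{L^{n,1}}+\|d\|_{L^{n,1}}+\|V\|_{L^{n/2,1}}.$$
Enlarge $K$ and apply Theorem A.

Conversely, by the definition in [DHM], a Green matrix provides a solution $v\in H$ of $L^*v=f$ for each $f\in L^\infty_c(\Omega)^N$. If $u\in H$ and $Lu=0$, then $\int f\cdot u=\mathcal B[u,v]=0$ for all such $f$, so $u=0$. ∎

**Proof of Corollary 2.** Take $W=1$ and $L_0=-\operatorname{div}A\nabla+\nu$. By Theorem A, it remains only to show that $L$ is invertible and to bound $\|L^{-1}\|$. We use the splitting of Bottaro and Marina [BMa].

Let $u\in H$. Since $\nabla u=0$ a.e. on each level set, we can choose $\infty=k_0>\dots>k_m=0$ so that the sets $E_j=\{k_j<|u|<k_{j-1},\ \nabla u\ne0\}$ satisfy $\|d_1\|_{L^n(E_j)}\le(4KS_n)^{-1}$. Here $S_n$ is the Sobolev constant, and $m\lesssim1+\|d_1\|_n^n$. Put
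$$u_j=\operatorname{sgn}(u)\min\big((|u|-k_j)_+,\,k_{j-1}-k_j\big).$$
Then $u=\sum_j u_j$, $\nabla u_j=\mathbf 1_{E_j}\nabla u$ and $uu_j\ge u_j^2$. Also $\nabla u=\sum_{i\le j}\nabla u_i$ where $u_j\ne0$. Testing $Lu$ with $u_j$ gives
$$K^{-1}\|u_j\|^2\le\|Lu\|_{H^*}\|u_j\|+(2K)^{-1}\|u_j\|\sum_{i\le j}\|u_i\|.$$
Thus $\|u_j\|\le2K\|Lu\|_{H^*}+\sum_{i<j}\|u_i\|$, and so $\|u\|\le2^{m+1}K\|Lu\|_{H^*}$. The same estimate holds for the drifts $td$ with $0\le t\le1$. The method of continuity gives invertibility. ∎

## 5. Proof of Theorem B

From now on $L$ is positive, and solutions in an open set $O\subset\Omega$ belong to $W^{1,2}_{\rm loc}(O)$. Lemma 1 applies to them, and to nonnegative subsolutions, after multiplication by a cutoff. The next lemma adapts an argument of [JMV].

**Lemma 5.** *Let $O\subset\Omega$ be connected. Suppose $v\ge0$, $v\not\equiv0$ and $Lv=f$ in $O$, with $0\le f\in L^\infty$. Then $v>0$ a.e., $\log v\in W^{1,2}_{\rm loc}(O)$, and*
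$$\int\Big(|\nabla\log v|^2+\frac fv\Big)\zeta^2\lesssim\int|\nabla\zeta|^2\tag{9}$$
*for compactly supported $\zeta\in W^{1,2}(O)$. The mean oscillation of $\log v$ on $B$ is $\lesssim1$ whenever $2B\subset O$.*

*If $f=0$ and $4B\subset O$, then for some $\theta=\theta(n,K)>0$ and all measurable $E\subset B$,*
$$\frac{|E|}{|B|}\lesssim\Big(\frac{\int_Ev}{\int_Bv}\Big)^\theta,\qquad\big|\log\langle v\rangle_B-\langle\log v\rangle_B\big|\lesssim1.\tag{10}$$

*Proof.* For smooth $\zeta$, test with $\zeta^2/(v+\epsilon)$. Since $0\le v/(v+\epsilon)\le1$, Young's inequality and (F) give
$$\int\Big(|\nabla\log(v+\epsilon)|^2+\frac f{v+\epsilon}\Big)\zeta^2\lesssim\int|\nabla\zeta|^2+q\zeta^2\lesssim\int|\nabla\zeta|^2.$$
By Poincaré's inequality, $\log(v+\epsilon)$ has uniformly bounded mean oscillation on balls with $2B\subset O$. On each such ball, $v$ is therefore either a.e. zero or a.e. positive. Connectedness gives $v>0$ a.e. Letting $\epsilon\to0$ and using density proves the first part.

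Now let $f=0$ and $4B\subset O$. The John–Nirenberg inequality gives $\delta=\delta(n,K)>0$ with $\langle v^\delta\rangle_{2B}\langle v^{-\delta}\rangle_{2B}\lesssim1$. Lemma 1 gives $\langle v^2\rangle_{B'/2}^{1/2}\lesssim\langle v\rangle_{B'}$ for all balls $B'\Subset O$. In such a weak reverse Hölder inequality, the exponent on the right can be lowered to any positive number [JMV, §2.2]. Hence
$$\langle v\rangle_B\lesssim\langle v^\delta\rangle_{2B}^{1/\delta}\lesssim\langle v^{-\delta}\rangle_B^{-1/\delta}.$$
Hölder's inequality gives the first estimate in (10), with $\theta=\delta/(1+\delta)$. Jensen's inequality gives the second. ∎

In particular, (10) shows that positive solutions are doubling weights. Although they need not satisfy Harnack's inequality, their quotients do.

**Lemma 6.** *If $u,h$ are positive solutions in $4B\subset\Omega$, then*
$$u/h\approx\langle u\rangle_B/\langle h\rangle_B\quad\text{a.e. in }B/2.$$

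*Proof.* First, the positive part of any solution $w$ is a subsolution. To see this, test with $\varphi\min(w_+/\epsilon,1)$, where $\varphi\ge0$. The term containing the derivative of the truncation is at least $-\int_{\{0<w<\epsilon\}}\varphi|b||\nabla w|$, which tends to $0$. The remaining terms tend to $\mathcal B[w_+,\varphi]$.

We run De Giorgi's iteration with multiples of $h$ as levels. Let $B$ have radius $1$ and $\langle h\rangle_B=1$. Put
$$B_j=(\tfrac12+2^{-j-1})B,\qquad z_j=\big(u-(1-2^{-j})h\big)_+,\qquad Y_j=\int_{B_j}z_j.$$
Each $z_j$ is a nonnegative subsolution. Apply Lemma 1 on a boundedly overlapping family of balls of radius $2^{-j-2}$, centered in $B_{j+1}$, whose halves cover $B_{j+1}$. This gives
$$\|z_j\|_{L^2(B_{j+1})}\lesssim2^{jn/2}Y_j.$$
On $E_j=B_{j+1}\cap\{z_{j+1}>0\}$ we have $h\le2^{j+1}z_j$. So (10) gives $|E_j|\lesssim(2^jY_j)^\theta$, and
$$Y_{j+1}\le|E_j|^{1/2}\|z_j\|_{L^2(B_{j+1})}\lesssim2^{j(n+\theta)/2}Y_j^{1+\theta/2}.$$
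If $Y_0$ is smaller than a constant depending only on $n,K$, then $Y_j\to0$, so $u\le h$ on $B/2$. Homogeneity gives the upper bound. Exchanging $u$ and $h$ gives the lower bound. ∎

**Existence and uniqueness of $h$.** Let $f_j$ be the indicator functions of balls in $\Omega$ that eventually leave every compact subset of $\Omega$. Normalize $L^{-1}f_j$ to have mean $1$ on a fixed ball compactly contained in $\Omega$. By (10), chains of balls and Lemma 1, the resulting sequence is bounded in $W^{1,2}_{\rm loc}(\Omega)$. A weak limit is a nonzero nonnegative solution, and it is positive by Lemma 5.

Now let $\Omega=\mathbb R^n$, let $\tilde h$ be another positive solution, and put $m=\operatorname{ess\,inf}\tilde h/h$. If $u=\tilde h-mh$ were nonzero, it would be positive. Lemma 6 on expanding balls would then give $\operatorname{ess\,sup}u/h\lesssim\operatorname{ess\,inf}u/h=0$, a contradiction. The same arguments apply to $h^*$.

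**Proof of (3).** Fix $y$ and $t\le\frac1{20}\operatorname{dist}(y,\partial\Omega)$. Put $B=B(y,t)$ and $D=\{z:t/2<|z-y|<2t\}$. For $s<t/16$, let
$$u=G^s(\cdot,y),\qquad v=(L^*)^{-1}(\mathbf 1_D/|D|).$$
Both functions are positive. Lemma 6, applied along chains of boundedly many balls of radius $t/16$ centered in $D$, and doubling give
$$u\approx\frac{h}{\langle h\rangle_B}\langle u\rangle_D\quad\text{a.e. on }D.$$
Since $L^*v=0$ in $B/2$, (7) and Lemma 6 for $L^*$ give
$$\langle u\rangle_D=\langle v\rangle_{B(y,s)}\approx\frac{\langle h^*\rangle_{B(y,s)}}{\langle h^*\rangle_B}\langle v\rangle_{B/8}.$$

We claim that $\langle v\rangle_{B/8}\approx t^{2-n}$. The upper bound follows from (I) and Sobolev's inequality. For the lower bound, apply (9) for $L^*$ with a cutoff equal to $1$ on $2B$. It gives $\langle1/v\rangle_D\lesssim t^{n-2}$. By Jensen's inequality, $\langle\log v\rangle_D\ge\log t^{2-n}-C$. Since $\log v$ has bounded mean oscillation on $2B$, the same bound holds for $\langle\log v\rangle_{B/8}$, with a larger $C$. A second use of Jensen's inequality proves the claim.

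Let $y$ be regular and a Lebesgue point of $h^*$. Weak limits preserve a.e. inequalities, so letting $s\to0$ gives
$$G(x,y)\approx t^{2-n}\frac{h(x)h^*(y)}{\langle h\rangle_B\langle h^*\rangle_B}\quad\text{for a.e. }x\in D.$$
Choose $t$ dyadic with $t\le|x-y|<2t$. Doubling then gives (3).

**Proof of (i) and (ii).** Sufficiency follows from (3). For necessity, average (3) over $\{y:t<|x-y|<2t\}$. By doubling, the mean of $|x-y|^{n-2}G(x,y)$ over this annulus is comparable to $h(x)/\langle h\rangle_{B(x,t)}$.

Thus (1) implies $h(x)\le C\langle h\rangle_{B(x,t)}$ for a.e. $x$ and all $t$. By doubling, this is the condition in (i). The two-sided bound implies that $h(x)$ is uniformly comparable to $\langle h\rangle_{B(x,t)}$. Taking $t=|x-x'|$ shows that $h(x)$ and $h(x')$ are uniformly comparable. The argument for $h^*$ is symmetric. ∎

## 6. Proof of Theorem C

Let $L_0=-\operatorname{div}A\nabla$. We use the De Giorgi–Nash–Moser estimates for $L_0$, and write $\gamma$ for the Hölder exponent.

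**Step 1: construction of $p$.** For a solution of $\operatorname{div}(A\nabla p+b)=0$, put $e(r)=(r^{2-n}\int_{B(x,r)}|\nabla p|^2)^{1/2}$. Compare $p$ with the $L_0$-solution having the same boundary values on $B(x,r)$. For a fixed small $\tau$, this gives
$$e(\tau r)\le\tfrac12e(r)+C\Big(r^{2-n}\int_{B(x,r)}|b|^2\Big)^{1/2}.$$
The last term is $\lesssim1$ by (F). For $p_k=L_0^{-1}\operatorname{div}(b\mathbf 1_{B(0,k)})$ we have $e(r)\to0$ as $r\to\infty$. Iteration gives $e\lesssim1$, uniformly in $k,x,r$. After subtracting constants, a weak limit of $p_k$ is the required $p$.

For the difference of two such solutions, $e$ is bounded and $e(\tau r)\le\frac12e(r)$, so $e=0$. The same argument applies to $p^*$.

**Step 2: oscillation of $h$.** Fix $x$, write $B_r=B(x,r)$, and put
$$\varepsilon(r)=\Big(r^{2-n}\int_{B_r}q\Big)^{1/2}\lesssim1,\qquad a(r)=\frac{\langle|h-\langle h\rangle_{B_r}|\rangle_{B_r}}{\langle h\rangle_{B_r}}\le2.$$
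We claim that, for a fixed small $\tau$,
$$a(\tau r)\le\tfrac12a(r)+C\varepsilon(r).\tag{11}$$
Normalize $r=1$ and $\langle h\rangle_{B_1}=1$, and write $\varepsilon=\varepsilon(1)$. Since $\omega(x,1)\lesssim\varepsilon$, Lemma 3 gives an $L_0$-solution $v$ in $B_{1/32}$ with $\|h-v\|_{L^1(B_{1/32})}\lesssim\varepsilon$. Its negative part is a subsolution bounded by $|h-v|$, so $v\ge-C\varepsilon$ on $B_{1/64}$. Adding $C\varepsilon$, we may assume $v\ge0$ there.

For $\tau<1/128$, the Hölder estimate, Harnack's inequality and the doubling of $h$ give
$$\operatorname*{osc}_{B_\tau}v\lesssim\tau^\gamma(a(1)+\varepsilon),\qquad\inf_{B_\tau}v\ge c_1-C\varepsilon,$$
with $c_1>0$ independent of $\tau$. Therefore
$$\langle|h-\langle h\rangle_{B_\tau}|\rangle_{B_\tau}\le C\tau^\gamma a(1)+C\tau^{-n}\varepsilon,\qquad\langle h\rangle_{B_\tau}\ge c_1-C\tau^{-n}\varepsilon.$$
Fix $\tau$ with $C\tau^\gamma\le c_1/4$. If $C\tau^{-n}\varepsilon\le c_1/2$, division gives (11). Otherwise $\varepsilon\gtrsim1$, and (11) follows from $a\le2$.

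Iterating (11) and summing squares yields
$$\sum_{j\ge0}\big(a(\tau^jr)^2+\varepsilon(\tau^jr)^2\big)\lesssim1+\sum_{j\ge0}\varepsilon(\tau^jr)^2\lesssim1+U(x,r).\tag{12}$$

**Step 3: energy of $\psi=\log h$.** Use the same normalization. Since $L(h-1)=\operatorname{div}b-V$, Cauchy–Schwarz and (F) give $\|L(h-1)\|_{B_1}\lesssim\varepsilon$. By Lemma 1, $[h-1]_{B_{1/2}}\lesssim a(1)+\varepsilon$.

Take $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. We have
$$\eta\nabla\psi=\eta\nabla h+\eta(1-h)\nabla\psi.$$
Apply (9) with $\zeta=\eta(1-h)$ to the last term. After rescaling, we obtain
$$r^{2-n}\int_{B_{r/4}}|\nabla\psi|^2\lesssim a(r)^2+\varepsilon(r)^2.$$
Sum over the radii $\tau^jr$ using (12), and use (9) on $B_r\setminus B_{r/4}$. This gives
$$\int_{B_r}|\nabla\psi(z)|^2|x-z|^{2-n}dz\lesssim1+U(x,r).\tag{13}$$

**Step 4: comparison of $\psi$ and $p$.** Test $Lh=0$ with $\varphi/(h+\epsilon)$ and let $\epsilon\to0$. By dominated convergence, $w=\psi-p$ satisfies
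$$L_0w=F,\qquad F=(A\nabla\psi+b-d)\cdot\nabla\psi-V.$$
Here $|F|\lesssim|\nabla\psi|^2+q$. By (9), (F) and Cauchy–Schwarz, $F\mathbf 1_{B_r}\in H^*$. Let $w_1=L_0^{-1}(F\mathbf 1_{B_r})$.

The bound (1) for $L_0$ shows that $|w_1|$ is bounded by a constant times the Newtonian potential of $|F|\mathbf 1_{B_r}$. That potential is superharmonic, so (13) gives
$$\sup_{s>0}\langle|w_1|\rangle_{B_s}\lesssim1+U(x,r).$$
The function $w-w_1$ is an $L_0$-solution in $B_r$. Also, $w$ has mean oscillation $\lesssim1$ on $B_r$, by Lemma 5 and Step 1. Local boundedness therefore gives $|w-w_1-\langle w\rangle_{B_r}|\lesssim1+U(x,r)$ on $B_{r/2}$. If $x$ is a Lebesgue point of $w$, averaging over $B_s$ and letting $s\to0$ yields
$$|w(x)-\langle w\rangle_{B_r}|\lesssim1+U(x,r).$$
Together with the second estimate in (10), this shows that for a.e. $x$ and all $r$,
$$\Big|\log\frac{h(x)}{\langle h\rangle_{B(x,r)}}-\big(p(x)-\langle p\rangle_{B(x,r)}\big)\Big|\lesssim1+U(x,r).\tag{14}$$
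The same estimate holds for $h^*$ and $p^*$. Inserting both into (3) proves the formula for $G$.

If $U$ is bounded, then (14), the doubling of $h,h^*$ and the bounded mean oscillation of $p,p^*$ turn conditions (i) and (ii) of Theorem B into the stated criteria. ∎
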